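\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hR}{\hat R}
\newcommand{\one}{\mathbf 1}

\title{Reach and Limits of Leave-One-Out Cross-Validation\\ Along the Entire Gradient Descent Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study leave-one-out cross-validation (LOOCV) for gradient descent (GD) on the least squares loss. Existing high-dimensional consistency theorems cover a bounded, or at most logarithmic, training horizon. We treat the whole path, including its limit. For sub-Gaussian data in any dimension, with any covariance and no model for the response, we bound the error of LOOCV at all iterations $k$ simultaneously. On the scale of the risk, and up to logarithms, the error is $\sqrt{(1+V_k)/n}$, where $V_k$ is the factor by which the $k$-th iterate amplifies noise. A Gaussian example attains this bound at every order of $V_k$ up to nearly $n$. With only four moments, we obtain uniform consistency over horizons $o(n^{1/3})$. Finally, we show that minimizing LOOCV over the whole path can fail. In linear models with Gaussian noise, a simple stopping rule repairs the failure.
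\end{abstract}

\section{Introduction}

GD applied to least squares produces a path of estimators that leads from the origin to the minimum-norm least squares solution. Choosing a point on this path is a tuning problem, and it calls for an estimate of risk that is accurate everywhere on the path.

Patil, Wu and Tibshirani \cite{PWT} proved that generalized cross-validation does not provide such an estimate in high dimensions, whereas LOOCV does. Their positive result concerns an initial segment of the path: the \emph{horizon}, meaning the sum of the step sizes, must stay bounded as the sample size $n$ grows. It also limits the number of steps, takes the dimension $p$ proportional to $n$, and assumes a transportation inequality for independent feature coordinates and a Lipschitz regression function.

The late part of the path matters. A direction of variance $\lambda$ is fitted only once the horizon is about $1/\lambda$, and the best iterate can be close to interpolation. We therefore ask:

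\begin{center}
\emph{How far along the gradient descent path can LOOCV be trusted?}
\end{center}

The answer is governed by the amount of noise that the iterate lets through. The number of iterations, the dimension and the spectrum matter only through their effect on this quantity and on the risk.

\subsection{Summary of main results}

\begin{enumerate}
\item \textbf{Consistency on the entire path.} For sub-Gaussian data, we bound the LOOCV error at all iterations $0\le k\le\infty$ at once (Theorem~\ref{thm:main}). For every such distribution, this gives consistency on the scale of the risk up to horizon $n/\mathrm{polylog}(n)$. For standard designs away from $p=n$, it gives almost sure uniform consistency on the infinite path (Corollary~\ref{cor:main}).

\item \textbf{Heavy tails.} Under four moments, the uniform error up to horizon $T$ is $O((1+T)^{3/2}/\sqrt n)$, whatever the number of steps. A version with higher moments covers general losses and almost sure convergence (Theorem~\ref{thm:heavy}).

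\item \textbf{Tuning.} In linear models with Gaussian noise, a safeguarded LOOCV rule does as well as any iteration chosen from the features and the true distribution, for all $p$ and all covariances (Theorem~\ref{thm:tune}).

\item \textbf{Limits.} The main bound is sharp up to logarithms (Theorem~\ref{thm:sharp}). Without safeguards, LOOCV can be far too small or far too large late in the path, and its global minimizer can be suboptimal (Theorem~\ref{thm:fail}).
\end{enumerate}

\subsection{Related work}

After \cite{PWT}, the closest work is that of Lu, Goodhill and Hu \cite{LGH}. In a linear model with $p\asymp n$, they prove $n^{-1/2}$ uniform consistency of LOOCV over bounded sets of polynomial filters, under moment conditions that allow dependent coordinates. As they note, for GD their theorem covers horizons of order at most $\log n$. Bellec and Tan \cite{BT} and Han and Xu \cite{HX} construct other risk estimators for much more general iterative algorithms. Their guarantees depend on the number of iterations and assume Gaussian designs or independent entries.

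For ridge regression, where LOOCV has a closed form, uniform consistency of cross-validation is studied in \cite{HMRT,PWRT,MS}. Mean squared error bounds for LOOCV of penalized estimators appear in \cite{RZM}.

Our proofs rest on algorithmic stability. The second moment bound for leave-one-out sums follows the mean-square stability argument of \cite{KKV}. The dyadic block decomposition is due to Bousquet, Klochkov and Zhivotovskiy \cite{BKZ}, building on \cite{FV}. It was extended to $L^q$ stability in \cite{YL}, and a sharp Hilbert space inequality under bounded differences is in \cite{NN}. We combine the decomposition with Pisier's inequality \cite{Pisier} to handle a supremum over a path of arbitrary length. The recursion for the difference between full and leave-one-out iterates is used in \cite{PWT}, where it is bounded with an exponential loss in the horizon. We also use classical arguments of Descartes, Crofton and Rademacher--Menshov.

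\section{Preliminaries}

\subsection{Early-stopped gradient descent}

Let $z_i=(x_i,y_i)\in\R^p\times\R$, $i=0,\dots,n$, be i.i.d., where $z_0$ is a test point. Write $X\in\R^{n\times p}$ and $y\in\R^n$ for the training data, and set $\Sigma=\E x_0x_0^\top$, $\hat\Sigma=X^\top X/n$ and $\|b\|_\Sigma=\|\Sigma^{1/2}b\|$. Unmarked norms are Euclidean or operator norms. Nothing is assumed centered, so a coordinate of $x_0$ may be an intercept. For deterministic step sizes $\delta_k>0$, GD is
\[
\hb_0=0,\qquad \hb_{k+1}=\hb_k+\frac{\delta_k}{n}X^\top(y-X\hb_k).
\]
Its horizon at step $k$ is $T_k=\sum_{l<k}\delta_l$. The risk of a vector $b$ is $R(b)=\E(y_0-x_0^\top b)^2$, and $R_k=R(\hb_k)$ is a function of the training data.

\subsection{LOOCV and the variance factor}

Let $\hb_{k,-i}$ be the iterate computed without observation $i$. As in the proofs of \cite{PWT}, the factor $\delta_k/n$ is kept when observations are removed. The LOOCV estimate is
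\[
\hR_k=\frac1n\sum_{i=1}^n(y_i-x_i^\top\hb_{k,-i})^2 .
\]
The iterates are linear in $y$, so $\Sigma^{1/2}\hb_k=H_ky$ for a matrix $H_k$ determined by $X$. We call
\[
V_k=\|H_k\|_F^2
\]
the \emph{variance factor}. If the responses carry independent noise of variance $\sigma^2$, then $\sigma^2V_k$ is the variance term in the bias-variance decomposition of the risk. We use $V_k$ whether or not such a model holds. Errors are measured against
\[
\bar R_k=\max\{1,R_0,\dots,R_k\},\qquad R_k^*=\max\Big\{\bar R_k,\ \max_{i}R(\hb_{k,-i})\Big\}.
\]

\section{LOOCV consistency}

\subsection{The entire path}

\begin{assumption}[Data distribution]\label{a:data}
There is a constant $\kappa\ge1$ such that $\|y_0\|_{\psi_2}\le\kappa$ and $\|x_0^\top b\|_{\psi_2}\le\kappa\|b\|_\Sigma$ for all $b\in\R^p$.
\end{assumption}

\begin{assumption}[Step sizes]\label{a:step}
The event $\Omega=\{\delta_k\|\hat\Sigma\|<1\text{ for all }k\}$ has probability at least $1-n^{-2}$.
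\end{assumption}

Here $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm. The distributional assumptions of \cite{PWT} imply Assumption~\ref{a:data}, and in their setting Assumption~\ref{a:step} holds for all step sizes below a constant. On $\Omega$ the iterates converge, and we use the index $k=\infty$ for limits. If $\sum_k\delta_k=\infty$, then $\hb_\infty=X^+y$.

\begin{theorem}[Pathwise accuracy of LOOCV]\label{thm:main}
Under Assumptions~\ref{a:data} and~\ref{a:step}, there are an absolute constant $c$ and a constant $C=C(\kappa)$ with the following property. For every $u\ge1$, with probability at least $1-u^{-2}-Cn^{-2}$, simultaneously for all $0\le k\le\infty$,
\[
-\varepsilon_k\bar R_k\ \le\ \hR_k-R_k\ \le\ \varepsilon_kR_k^*,
\qquad \varepsilon_k=Cu(\log n)^c\sqrt{\frac{1+V_k}{n}} .
\]
On the same event, $R_k^*\le C\bar R_k$ for every $k$ with $\|H_k\|\le (C\log^cn)^{-1}$.
\end{theorem}

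The theorem places no condition on $p$, $\Sigma$, the horizon or the number of steps. In particular, LOOCV is uniformly accurate to within $\mathrm{polylog}(n)/\sqrt n$ for as long as the risks and the variance factor stay bounded. In asymptotic statements, $n\to\infty$ with the named constants fixed, and everything else may depend on $n$.

\begin{corollary}[Long and infinite horizons]\label{cor:main}
Let Assumptions~\ref{a:data} and~\ref{a:step} hold.
\begin{enumerate}
\item[(a)] If $\|\Sigma\|T\le n/(\log n)^{2c+1}$, then $\sup_{k:T_k\le T}|\hR_k-R_k|/\bar R_k\to0$ in probability.
\item[(b)] Suppose that $x_0=\Sigma^{1/2}w$, where $w$ has i.i.d.\ entries with mean $0$, variance $1$ and sub-Gaussian norm at most $\kappa$. Fix $\gamma\in(0,1)$. Suppose that either $p\le(1-\gamma)n$, or $p\ge(1+\gamma)n$ and $\Sigma$ has condition number at most $1/\gamma$. Then
\[
\sup_{0\le k\le\infty}|\hR_k-R_k|=O_p\big(n^{-1/2}\log^cn\big),
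\]
and the left side tends to zero almost surely.
\end{enumerate}
\end{corollary}

In case (b), it follows that the minimizer of LOOCV over the whole path attains $\min_kR_k$ up to twice the displayed error.

\subsection{Heavy tails and general losses}

For finite horizons, moment conditions suffice. Let the loss $\ell$ satisfy
\[
|\ell(y_0,0)|\le1+y_0^2,\qquad |\ell(y_0,a)-\ell(y_0,a')|\le2|a-a'|(1+|y_0|+|a|+|a'|).
\]
Define $\Psi_k$ and $\hat\Psi_k$ like $R_k$ and $\hR_k$, with $\ell$ in place of the squared loss.

\begin{theorem}[Finite moments]\label{thm:heavy}
Let $q\ge2$, and suppose that $\|y_0\|_{L^{2q}}\le\kappa$ and $\|x_0^\top b\|_{L^{2q}}\le\kappa\|b\|$ for all $b$. Fix $\Lambda>0$ and $K\ge1$. Put $\Omega'=\{\|\hat\Sigma\|\le\Lambda\}$, $\pi_n=1-\P(\Omega')$ and $\Gamma=\sum_{k<K}\delta_k\Lambda\one\{\delta_k\Lambda>1\}$. Then, for $n\ge3$ and $C=C(q,\kappa,\Gamma)$,
\[
\Big\|\one_{\Omega'}\max_{k\le K}|\hat\Psi_k-\Psi_k|\Big\|_{L^q}\le C(1+T_K)^{3/2}\big(n^{-1/2}+\pi_n^{1/q}\big)\log^3n .
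\]
For $q=2$ and the squared loss, the factor $\log^3n$ can be removed.
\end{theorem}

If $\delta_k\Lambda\le1$ and $\pi_n=O(1/n)$, four moments thus give uniform consistency whenever $T_K=o(n^{1/3})$. In the setting of \cite{PWT}, we can take $q=4$, with $\Lambda$, $\Gamma$ and $T_K$ bounded and $\pi_n=O(n^{-2})$. The Borel--Cantelli lemma then recovers their almost sure consistency theorems for GD started at the origin, for both squared and general losses, with no restriction on $K$.

\subsection{Tuning}

Once $V_k$ reaches order $n$, Theorem~\ref{thm:main} gives no guarantee. We therefore stop the search when LOOCV becomes large, and we cap the individual errors. Define
\[
\tilde R_k=\frac1n\sum_{i=1}^n\min\{(y_i-x_i^\top\hb_{k,-i})^2,\sqrt n\},\qquad
\hat K=\inf\{k:\tilde R_k>\log^3n\},
\]
and let $\hat k$ minimize $\tilde R_k$ over $0\le k\le\hat K$. The value $\hat K=\infty$ is allowed.

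\begin{theorem}[Oracle inequality on the entire path]\label{thm:tune}
Let Assumptions~\ref{a:data} and~\ref{a:step} hold with a constant step size. Suppose that $y_0=x_0^\top\beta^\star+\epsilon_0$, where $\epsilon_0\sim N(0,\sigma^2)$ is independent of $x_0$, $1/\kappa\le\sigma\le\kappa$ and $\|\Sigma\|\|\beta^\star\|^2\le\kappa^2$. Let $k^\circ\in\{0,1,\dots,\infty\}$ be any function of $X$ and the distribution. Then, for an absolute constant $c'$, with probability tending to one,
\[
R_{\hat k}\le R_{k^\circ}+n^{-1/2}\log^{c'}n .
\]
\end{theorem}

For example, $k^\circ$ may minimize $\E[R_k\mid X]$ over the whole path. The case $p=n$ is included.

\section{LOOCV inconsistency}

All examples in this section use $\delta_k=1/10$ and a response $y_0\sim N(0,1)$ independent of $x_0$. For large $n$, they satisfy the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:tune} with an absolute constant $\kappa$.

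\subsection{Sharpness of the rate}

\begin{theorem}[Lower bound]\label{thm:sharp}
Let $x_0\sim N(0,I_p)$ with $p=n-d$ and $2\le d<n$. There is an absolute constant $c_0>0$ such that, for large $n$, with probability at least $1/2$,
\[
\frac{|\hR_\infty-R_\infty|}{\bar R_\infty}\ \ge\ \frac{3c_0}{\sqrt d}\ \ge\ c_0\sqrt{\frac{1+V_\infty}{n}} .
\]
If $d\ge\log^2n$, then with probability tending to one, each of $1+V_\infty$, $\bar R_\infty$ and $R_\infty^*$ is within a constant factor of $n/d$.
\end{theorem}

Thus Theorem~\ref{thm:main} is sharp up to logarithms as $1+V_k$ ranges from a constant to $n/\log^2n$. For bounded $d$, LOOCV is inconsistent even in ratio.

\subsection{Failure of unrestricted minimization}

One might hope that the global minimizer of LOOCV is always asymptotically optimal, and that $R_k^*$ can always be replaced by $\bar R_k$. Both statements are false.

\begin{theorem}[Two failures]\label{thm:fail}
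There are absolute constants $c_0,C_0>0$ and, for each of (a) and (b), a sequence of feature distributions under which the statement holds with probability at least $c_0$ for all large $n$.
\begin{enumerate}
\item[(a)] $\min_k\hR_k\le n^{-1/2}$, and every minimizer $k$ of $\hR_k$ has $R_k\ge\min_lR_l+c_0$.
\item[(b)] $\bar R_\infty+V_\infty\le C_0$, but $\hR_\infty\ge n/2$.
\end{enumerate}
\end{theorem}

\section{Discussion}

Up to logarithms, LOOCV is accurate on the scale of the risk while the variance factor is $o(n)$, and no general guarantee is possible beyond that point. Several questions remain. We have not determined the optimal power of $\log n$, nor whether the running maximum in $\bar R_k$ is needed. Theorem~\ref{thm:tune} uses a linear model with Gaussian noise, and its benchmark $k^\circ$ may not depend on the responses. The examples in Theorem~\ref{thm:fail} have dependent coordinates. We do not know whether unrestricted minimization is optimal for all designs with independent coordinates, including those with $p/n\to1$.

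\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\begin{center}\Large\bf Supplement\end{center}

\section*{Organization}

Section~\ref{s:sketch} outlines the proof of Theorem~\ref{thm:main}, and Section~\ref{s:lemmas} proves the supporting lemmas. The remaining sections prove the results in the order in which they were stated.

\section*{Notation}

We write $A\lesssim B$ for $A\le C(\log n)^cB$, where $c$ is absolute and $C$ depends only on $\kappa$ and, where present, $q$. Constants may change from line to line. An event is \emph{rare} if its probability is at most $Cn^{-10}$. For a finite sequence $f$, let $|f|_\infty=\max_k|f_k|$ and $\TV(f)=\sum_k|f_{k+1}-f_k|$.

We work with a finite number $K$ of steps. No bound depends on $K$, so the statements for $0\le k\le\infty$ follow by letting $K\to\infty$. Put
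\[
\eta_k=\delta_k/n,\qquad \tau_k=T_k/n,\qquad P_{l,k}(a)=\prod_{l\le s<k}(1-\eta_sa).
\]
For a sample $S=(X,y)$ of size $m\le n$, let $G=XX^\top$, and let $\Omega(S)$ be the event that $\eta_k\|G\|<1$ for all $k$. Note that $\Omega(S)$ implies $\Omega(S_{-j})$. A superscript $-j$ marks a quantity computed from $S_{-j}$.

We interpolate the path linearly. For $\tau_k\le t\le\tau_{k+1}$, set
\[
\phi_t(a)=\sum_{l<k}\eta_lP_{0,l}(a)+(t-\tau_k)P_{0,k}(a),\qquad b(t)=X^\top\phi_t(G)y,\qquad H(t)=\Sigma^{1/2}X^\top\phi_t(G),
\]
and $V(t)=\|H(t)\|_F^2$. Then $b_k:=b(\tau_k)$ is the $k$-th iterate. In general, $b(t)$ is a GD iterate with a shortened last step. On $\Omega(S)$, for $0\le a\le\|G\|$,
\begin{equation}\label{e:phi}
t\mapsto\phi_t(a)\text{ is increasing and concave},\qquad \tfrac12\min(t,1/a)\le\phi_t(a)\le\min(t,1/a).
\end{equation}
The lower bound holds because $a\phi_t(a)\ge1-e^{-ta}$. In particular, $V(t)$ and $\|H(t)\|$ are nondecreasing.

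\section{Proof sketch for Theorem~\ref{thm:main}}\label{s:sketch}

Lemma~\ref{l:max} reduces the uniform error of LOOCV to the effect of deleting one observation, provided that the loss has polynomially bounded variation along the path. Lemma~\ref{l:geom} supplies this variation bound, however long the path is. Lemma~\ref{l:det} shows that the squared influences of the observations add up to about $V_k$. Since the risk and $V_k$ are random and need not concentrate, we cut the path off when either becomes large. The cutoff must itself be stable. We arrange this in Lemma~\ref{l:loc} by viewing $V_k$ as the squared norm of a GD iterate with artificial responses.

\section{Supporting lemmas}\label{s:lemmas}

\subsection{A maximal inequality for leave-one-out sums}

We use Pisier's inequality \cite{Pisier}. Let $F$ map $\{\pm1\}^m$ to a normed space, and let $\partial_jF(\omega)=(F(\omega)-F(\omega^j))/2$, where $\omega^j$ has its $j$-th sign flipped. For independent uniform $\omega,\sigma\in\{\pm1\}^m$ and $q\ge1$,
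\begin{equation}\label{e:pisier}
\|F(\omega)-\E F\|_{L^q}\le C\log(2m)\Big\|\sum_j\sigma_j\partial_jF(\omega)\Big\|_{L^q},
\end{equation}
where $C$ is absolute.

\begin{lemma}\label{l:max}
Let $q\ge2$ and $n\ge3$. Let $g(S,z)\in\R^{K+1}$ be symmetric in the sample $S$, and put $\bar g(S,z)=g(S,z)-\E_{z_0}g(S,z_0)$. For an i.i.d.\ sample $S$ of size $n-1$, let $\mu_0,\mu_1,\mu_2$ be the $L^q$ norms of
\[
|g(S,z_0)|_\infty,\qquad |g(S,z_0)-g(S_{-1},z_0)|_\infty,\qquad \TV(g(S,z_0)).
\]
Then, for an i.i.d.\ sample $S$ of size $n$,
\[
\Big\|\,\Big|\frac1n\sum_{i=1}^n\bar g(S_{-i},z_i)\Big|_\infty\Big\|_{L^q}\le C_q\log^3n\,\Big(\frac{\mu_0}{\sqrt n}+\mu_1+\frac{\mu_2}{n^2}\Big).
\]
If $K=0$ and $q=2$, the left side is at most $\mu_0/\sqrt n+\mu_1$.
\end{lemma}

\begin{proof}
Put $|f|_*=|f|_\infty+\TV(f)/n^2$ and $\nu=2\mu_1+2\mu_2/n^2$. Replacing one observation of the training sample changes $g$ by an amount whose $|\cdot|_*$ has $L^q$ norm at most $\nu$.

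\emph{Step 1: random signs.} Fix sequences $f_1,\dots,f_m$ with $m\le n$, and let $s^2=\sum_j|f_j|_*^2$. The curve $k\mapsto(f_{j,k})_j$ has $\ell_1$ length at most $n^3s$, so it has an $s$-net in $\ell_1$ with at most $n^3+1$ points. At each net point, $\sum_j\sigma_jf_{j,k}$ is sub-Gaussian with scale $s$. Hence $|\sum_j\sigma_jf_j|_\infty$ has $L^q$ norm at most $C_qs\sqrt{\log n}$. For random $f_j$ independent of $\sigma$, Minkowski's inequality in $L^{q/2}$ now gives
\begin{equation}\label{e:signs}
\Big\|\,\Big|\sum_{j\le m}\sigma_jf_j\Big|_\infty\Big\|_{L^q}\le C_q\sqrt{m\log n}\,\max_j\big\||f_j|_*\big\|_{L^q}.
\end{equation}

\emph{Step 2: replacing a block.} Let $S^J$ denote $S$ with $z_j$ replaced by an independent copy $z_j'$ for each $j\in J$. For $S$ of size $n-1$, we claim that
\begin{equation}\label{e:block}
\big\||g(S,z_0)-g(S^J,z_0)|_*\big\|_{L^q}\le C_q\sqrt{|J|}\,(\log n)^{3/2}\,\nu .
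\end{equation}
The variation part is at most $2\mu_2/n^2$. For the other part, let $F(\omega)$ be the value of $g$ when the sample uses $z_j$ or $z_j'$ according to the sign $\omega_j$, for $j\in J$. The difference in \eqref{e:block} has the law of $F(\omega)-F(-\omega)$. Apply \eqref{e:pisier} in the norm $|\cdot|_\infty$, conditionally on all the data, and then apply \eqref{e:signs} to $f_j=\partial_jF(\omega)$. This proves the claim.

\emph{Step 3: dyadic decomposition.} Split $\{1,\dots,n\}$ into halves repeatedly, down to singletons. For $i\in J$, put $\bar g_i^J=\bar g((S^J)_{-i},z_i)$. The sum of interest is $\sum_i\bar g_i^{\{i\}}$. It telescopes into the root term $\sum_i\bar g_i^{\{1,\dots,n\}}$ and the terms $\sum_{i\in I}(\bar g_i^I-\bar g_i^J)$, where $I$ is a child of $J$.

Given all variables other than $(z_i)_{i\in I}$, the summands of such a term are independent and centered. By symmetrization, \eqref{e:signs} and \eqref{e:block}, the term has norm at most $C_q|J|\nu\log^2n$. Each of the $O(\log n)$ levels therefore contributes at most $C_qn\nu\log^2n$. In the same way, the root term has norm at most $C_q\sqrt{n\log n}(\mu_0+\mu_2/n^2)$. This proves the first assertion.

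For the second, write $\bar g_i=\bar g(S_{-i},z_i)$, and let $\bar g_i^{-j}$ be the same quantity with $z_j$ also deleted. Conditional centering gives $\E\bar g_1\bar g_2=\E(\bar g_1-\bar g_1^{-2})(\bar g_2-\bar g_2^{-1})\le\mu_1^2$. Also $\E\bar g_1^2\le\mu_0^2$. Expanding the square finishes the proof.
\end{proof}

\subsection{Geometry of the path}

\begin{lemma}\label{l:geom}
Let $f_k=\sum_{j=1}^d\phi_{\tau_k}(a_j)c_j$ for $k\le K$, where $d\le2n$, the vectors $c_j\in\R^p$ are fixed, and $0\le\eta_ka_j<1$ for all $j,k$.
\begin{enumerate}
\item[(i)] For every $w\in\R^p$, the sequence $w^\top f_k$ consists of at most $d$ monotone runs.
\item[(ii)] Under Assumption~\ref{a:data}, $\max_k|x_0^\top f_k|/\|f_k\|_\Sigma$ has sub-Gaussian norm at most $C\sqrt{\log n}$, where $0/0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show by induction that any sequence $s_k=\sum_{j\le d}\gamma_jP_{0,k}(a_j)$ changes sign at most $d-1$ times. This is clear for $d=1$. For $d>1$, the increments of $s_k/P_{0,k}(a_1)$ are
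\[
\frac{\eta_k}{P_{0,k+1}(a_1)}\sum_{j\ge2}\gamma_j(a_1-a_j)P_{0,k}(a_j),
\]
and these change sign at most $d-2$ times. A sequence has at most one more sign change than its increments, which completes the induction. The increments of $w^\top f_k$ have the form $\eta_ks_k$, so (i) follows.

(ii) Omit the indices with $\|f_k\|_\Sigma=0$, for which $x_0^\top f_k=0$ almost surely. The unit vectors $u_k=\Sigma^{1/2}f_k/\|f_k\|_\Sigma$ lie in a subspace $E$ of dimension at most $d$. For a standard Gaussian vector $\zeta$, the sequence $\zeta^\top u_k$ changes sign at most $d$ times, by (i). A sign change between consecutive vectors has probability equal to their angle divided by $\pi$. Taking expectations shows that the path $(u_k)$ has length at most $\pi d$. It thus has a $1/d$-net with at most $1+\pi d^2$ points.

Let $\tilde x$ be the projection of $(\Sigma^{1/2})^+x_0$ onto $E$. The ratio in (ii) equals $|\tilde x^\top u_k|$. Its maximum exceeds the maximum over the net by at most $\|\tilde x\|/d$. Finally, each $\tilde x^\top u_k$ has sub-Gaussian norm at most $\kappa$, and $\|\tilde x\|$ has sub-Gaussian norm at most $\kappa\sqrt d$.
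\end{proof}

On $\Omega(S)$, the lemma applies conditionally on $S$ to each of $b_k$, $b_k^{-j}$ and $b_k-b_k^{-j}$.

\subsection{The effect of deleting one observation}

Fix $\theta>0$, and run GD on each column of the response matrix $Y=[\,y,\ \theta I_m\,]$. This gives $B(t)=X^\top\phi_t(G)Y$. With $\|B\|_\Sigma=\|\Sigma^{1/2}B\|_F$, we have
\[
\|B(t)\|_\Sigma^2=\|b(t)\|_\Sigma^2+\theta^2V(t).
\]
Define $B^{-j}(t)$ by deleting row $j$ of $X$ and $Y$. The analogous identity holds for it. Let $r_j(t)$ be row $j$ of $Y$ minus $x_j^\top B^{-j}(t)$. Then
\begin{equation}\label{e:res}
\|r_j(t)\|^2=(y_j-x_j^\top b^{-j}(t))^2+\theta^2+\theta^2\|\phi_t(G^{-j})X_{-j}x_j\|^2 .
\end{equation}

\begin{lemma}\label{l:det}
Suppose that $\Omega(S)$ holds, and fix $0<t_*\le\tau_K$. There are numbers $0\le\lambda_j\le2\|H(t_*)\|$ with $\sum_j\lambda_j^2\le CV(t_*)\log^2n$ such that, for all $j$ and all $t\le t_*$,
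\[
\|B(t)-B^{-j}(t)\|_\Sigma\le C\lambda_j\log\big(n+n\|y\|/\theta\big)\max_{s\le t}\|r_j(s)\| .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the numbers $\lambda_j$.} Let $\varphi(a)=\min(t_*,1/a)$ and $W=\Sigma^{1/2}X^\top\varphi(G)$. By \eqref{e:phi}, $\|W\|\le2\|H(t_*)\|$ and $\|W\|_F^2\le4V(t_*)$. Order an eigenbasis of $G$ by eigenvalue, and let $\Pi_s$ project onto its first $s$ vectors. With $e_j$ the $j$-th coordinate vector, set
\[
\lambda_j=\max_s\|W\Pi_se_j\| .
\]
Each $\Pi_s$ is a sum of at most $L=1+\lceil\log_2m\rceil$ projections $\Pi_I$ onto dyadic intervals $I$ of eigenvectors. Therefore $\lambda_j^2\le L\sum_I\|W\Pi_Ie_j\|^2$, and so $\sum_j\lambda_j^2\le L^2\|W\|_F^2$.

For a function $h$ on $[0,\|G\|]$, let $\|h\|_{\BV}$ be $\sup|h|$ plus the total variation of $h$. Summation by parts over the eigenvalues gives, for every function $f$,
\begin{equation}\label{e:abel}
\|\Sigma^{1/2}X^\top f(G)e_j\|\le\lambda_j\min\big\{\|f/\varphi\|_{\BV},\ 2m\sup|f/\varphi|\big\}.
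\end{equation}
If $f\ge0$, then $f/\varphi=\max(af,f/t_*)$, and hence $\|f/\varphi\|_{\BV}\le\|af\|_{\BV}+\|f\|_{\BV}/t_*$.

\emph{Step 2: an exact formula.} Shorten the last step so that $t=\tau_k$, and write $r_l=r_j(\tau_l)$. The difference $D_l=B(\tau_l)-B^{-j}(\tau_l)$ satisfies
\begin{equation}\label{e:rec}
D_0=0,\qquad D_{l+1}=(I-\eta_lX^\top X)D_l+\eta_lx_jr_l .
\end{equation}
Thus $D_k=\sum_{l<k}X^\top f_l(G)e_j\,r_l$, where $f_l=\eta_lP_{l+1,k}$ and $\sum_lf_l=\phi_t\le\varphi$. Let $u_l=t-\tau_l$ and $N=2n^2(1+\|y\|/\theta)$. Let $l_0$ be the first index with $u_{l_0}\le t/N$.

\emph{Step 3: the terms $l<l_0$.} The function $f_l$ is nonincreasing and at most $\eta_l$. The function $af_l(a)$ is log-concave, hence unimodal, and is at most $\min(1,\eta_l/u_{l+1})\le2\eta_l/u_l$. Therefore $\|f_l/\varphi\|_{\BV}\le8\eta_l/u_l$. Since $\eta_l/u_l\le\min\{1,\log(u_l/u_{l+1})\}$, we have $\sum_{l<l_0}\eta_l/u_l\le1+\log N$. By \eqref{e:abel}, these terms contribute at most $8\lambda_j(1+\log N)\max_l\|r_l\|$.

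\emph{Step 4: the terms $l\ge l_0$.} Write $r_l=r_{l_0}+(r_l-r_{l_0})$. The function $f=\sum_{l\ge l_0}f_l$ is nonincreasing and at most $t_*$, while $af=1-P_{l_0,k}$ is nondecreasing and at most $1$. So the $r_{l_0}$ part contributes at most $4\lambda_j\|r_{l_0}\|$.

For the remainder, concavity gives $0\le\phi_{\tau_l}-\phi_{\tau_{l_0}}\le(2/N)\phi_t$. By \eqref{e:res},
\[
\|r_l-r_{l_0}\|\le\frac2N\|\phi_t(G^{-j})X_{-j}x_j\|\,\|Y\|\le\frac{2(\|y\|+\theta)}{N\theta}\|r_j(t)\|=\frac{\|r_j(t)\|}{n^2}.
\]
Each of the $m+1$ columns of the remainder therefore has the form $X^\top f(G)e_j$ with $|f|\le\varphi\,\|r_j(t)\|/n^2$. By the second bound in \eqref{e:abel}, the remainder contributes at most $2m\sqrt{m+1}\,\lambda_j\|r_j(t)\|/n^2\le C\lambda_j\|r_j(t)\|$.
\end{proof}

Now fix $M,v\in[1,n^5]$, take $\theta^2=M/(2v)$, and define $\rho(t)=\max_{s\le t}\|B(s)\|_\Sigma$.

\begin{lemma}\label{l:loc}
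Let Assumption~\ref{a:data} hold, and let $S$ be i.i.d.\ of size $n-1$ or $n$. Outside a rare event, the following is true on $\Omega(S)$. For every $t_*$ with $\rho(t_*)\le4\sqrt M$, there are numbers $0\le\iota_j\lesssim\|H(t_*)\|$ with $\sum_j\iota_j^2\lesssim v$ such that
\[
\iota_j<1\quad\Longrightarrow\quad\max_{t\le t_*}\|B(t)-B^{-j}(t)\|_\Sigma\le\iota_j\sqrt M .
\]
\end{lemma}

\begin{proof}
Let $t_j$ be the largest $t\le\tau_K$ with $\rho^{-j}(t)\le5\sqrt M$. This time is determined by $S_{-j}$. Condition on $S_{-j}$, assume $\Omega(S_{-j})$, and consider the three terms of \eqref{e:res} on $[0,t_j]$.

Apply Lemma~\ref{l:geom}(ii) to the steps stopped at $t_j$, and interpolate linearly. This bounds the first term by $CM\log^2n$, except with probability $Cn^{-11}$. The second term is at most $M$. The third term is nondecreasing in $t$. At $t_j$ it is a sum of squared linear forms in $x_j$, so its sub-exponential norm is at most $\kappa^2\theta^2V^{-j}(t_j)\le25\kappa^2M$.

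Hence, outside a rare event, $\max_{t\le t_j}\|r_j(t)\|\lesssim\sqrt M$ for all $j$, and also $\|y\|\le n$. Lemma~\ref{l:det} then gives the required inequality on $[0,\min(t_*,t_j)]$, with $\iota_j=C\lambda_j\log^cn$. Since $V(t_*)\le16M/\theta^2=32v$, we have $\sum_j\iota_j^2\lesssim v$.

If $t_j<t_*$, continuity gives $5\sqrt M=\rho^{-j}(t_j)\le(4+\iota_j)\sqrt M$. Thus $\iota_j<1$ forces $t_j\ge t_*$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $C$, we may assume that $n$ exceeds any constant depending on $\kappa$.

\emph{Step 1: a localized loss.} For fixed $M,v$ as above, define
\[
\chi_k(S)=\min\big\{1,\ (3-\rho(\tau_k)/\sqrt M)_+\big\},\qquad g_k(S,z_0)=\one_{\Omega(S)}\,\chi_k(S)\,(y_0-x_0^\top b_k)^2 .
\]
The sequence $\chi_k$ is nonincreasing, and $\|b_k\|_\Sigma\le3\sqrt M$ whenever $\chi_k>0$. By Lemma~\ref{l:geom}(ii), $|g(S,z_0)|_\infty$ has $L^q(z_0)$ norm $\lesssim M$, for every $S$ and every fixed $q$. By Lemma~\ref{l:geom}(i), the squared residual has at most $2n$ monotone runs. So $\mu_0\lesssim M$ and $\mu_2\lesssim nM$.

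To bound $\mu_1$, let $S$ have size $n-1$, and work on $\Omega(S)$ outside the rare event of Lemma~\ref{l:loc}. Apply that lemma with the largest $t_*\le\tau_K$ such that $\rho(t_*)\le4\sqrt M$. Suppose that $\iota_j<1$. If $\tau_k\le t_*$, then
\[
|\chi_k-\chi_k^{-j}|\le\iota_j,\qquad\|b_k-b_k^{-j}\|_\Sigma\le\iota_j\sqrt M,\qquad\|b_k\|_\Sigma,\ \|b_k^{-j}\|_\Sigma\le5\sqrt M .
\]
If $\tau_k>t_*$, then $\rho(t_*)=4\sqrt M$ and $\rho^{-j}(t_*)>3\sqrt M$, so both cutoffs vanish. We apply Lemma~\ref{l:geom}(ii) to $b$, $b^{-j}$ and $b-b^{-j}$ to obtain
\begin{equation}\label{e:stab}
\big\||g(S,z_0)-g(S_{-j},z_0)|_\infty\big\|_{L^q(z_0)}\lesssim M\min(\iota_j,1).
\end{equation}
When $\iota_j\ge1$, this follows from the bound on $|g|_\infty$. On the excluded event, which has probability at most $Cn^{-2}$, the left side is still $\lesssim M$.

Take $q=2$ and average the square of \eqref{e:stab} over $j$. By exchangeability, $\mu_1^2\lesssim M^2v/n$. For the full sample, Lemma~\ref{l:max} now gives
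\begin{equation}\label{e:local}
\Big\|\,\Big|\frac1n\sum_i\bar g(S_{-i},z_i)\Big|_\infty\Big\|_{L^2}\lesssim M\sqrt{v/n}.
\end{equation}

\emph{Step 2: the good event.} Let $M,v$ range over the $O(\log^2n)$ pairs of powers of two in $[1,n^5]$, and write $r_{i,k}=y_i-x_i^\top\hb_{k,-i}$. With probability at least $1-u^{-2}-Cn^{-2}$, all of the following hold:
\begin{itemize}
\item $\Omega$ holds and $\|y\|\le n$;
\item the conclusion of Lemma~\ref{l:loc} holds for the full sample and every pair $M,v$;
\item for every pair, the maximum in \eqref{e:local} is $\lesssim uM\sqrt{v/n}$, by Markov's inequality;
\item $r_{i,k}^2\lesssim1+\|\hb_{k,-i}\|_\Sigma^2$ for all $i,k$, by Lemma~\ref{l:geom}(ii).
\end{itemize}
Since $\|b\|_\Sigma\le\sqrt{R(0)}+\sqrt{R(b)}$, the last item gives $r_{i,k}^2\lesssim R_k^*$. This already proves both inequalities when $V_k>n$.

\emph{Step 3: removing the cutoff.} Suppose that $V_k\le n$. Then $\bar R_k\le C(1+V_k\|y\|^2)\le Cn^3$. Choose powers of two with $1+V_k\le v<2(1+V_k)$ and $8\bar R_k\le M<16\bar R_k$. Then $\rho(\tau_k)^2\le4\bar R_k+\theta^2V_k\le M$. Apply Lemma~\ref{l:loc} with $t_*=\tau_k$, and write $\chi_i=\chi_k(S_{-i})$. We have
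\begin{equation}\label{e:split}
\hR_k-R_k=\frac1n\sum_i\chi_i\big(r_{i,k}^2-R(\hb_{k,-i})\big)+\frac1n\sum_i\chi_i\big(R(\hb_{k,-i})-R_k\big)+\frac1n\sum_i(1-\chi_i)(r_{i,k}^2-R_k).
\end{equation}
The first term is $\lesssim uM\sqrt{v/n}$ in absolute value, by Step 2. Each summand of the second is at most $CM\min(\iota_i,1)$ in absolute value, because $\sqrt R$ is $1$-Lipschitz for $\|\cdot\|_\Sigma$. By Cauchy--Schwarz, the second term is $\lesssim M\sqrt{v/n}$ in absolute value.

If $\iota_i<1$, then $\rho^{-i}(\tau_k)\le2\sqrt M$ and $\chi_i=1$. The fraction of nonzero summands in the third term is therefore at most
\begin{equation}\label{e:bad}
\min\Big\{1,\ \frac1n\sum_i\iota_i^2\Big\}\lesssim\min\{1,v/n\}\le\sqrt{v/n}.
\end{equation}
Each of these summands is at least $-\bar R_k$ and is $\lesssim R_k^*$ from above. This proves the two inequalities.

Finally, suppose that $\|H_k\|\le(C\log^cn)^{-1}$ with $C$ and $c$ large enough. Then $V_k\le n$ and every $\iota_i<1$. Hence $\|\hb_{k,-i}\|_\Sigma\le2\sqrt M$ for all $i$, and $R_k^*\le C\bar R_k$.
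\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) By \eqref{e:phi}, $a\phi_t(a)^2\le t$. Thus $\|H_k\|^2\le\|\Sigma\|T_k/n$ and $V_k\le\|\Sigma\|T_k$. Apply both parts of Theorem~\ref{thm:main}.

(b) Here constants may depend on $\gamma$. Write $X=Z\Sigma^{1/2}$. By \cite[Theorem 1.1]{RV}, an $N\times m$ matrix with $N\ge m$ and i.i.d.\ standardized sub-Gaussian entries has smallest singular value at least $\epsilon(\sqrt N-\sqrt{m-1})$, except with probability $(C\epsilon)^{N-m+1}+e^{-N/C}$. For samples of size $n$ or $n-1$, we thus have $s_{\min}(Z)\ge\sqrt n/C$ outside a rare event.

If $p<n$, then $\|H_k\|\le\|G\phi_{\tau_k}(G)\|/s_{\min}(Z)\le1/s_{\min}(Z)$. If $p>n$, then $\|H_k\|^2\le\|\Sigma\|/\lambda_{\min}(G)\le\gamma^{-1}s_{\min}(Z)^{-2}$. In both cases $\|H_k\|^2\le C/n$ for all $k$. Also $\|y\|^2\le Cn$ outside a rare event. So $V_k$, $\bar R_k$ and $R_k^*$ are bounded, and Theorem~\ref{thm:main} gives the rate.

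Moreover, every $\iota_j$ in \eqref{e:stab} is now $\lesssim n^{-1/2}$, outside an event of probability $Cn^{-2}$. Hence \eqref{e:local} holds in $L^4$, and the failure probability in Theorem~\ref{thm:main} improves to $u^{-4}+Cn^{-2}$. Take $u=n^{1/3}$ and apply the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:heavy}}

Write $T=T_K$ and $A=X^\top X$. For any subsample $S$, let $\Omega'(S)=\{\|A\|\le n\Lambda\}$. Constants may depend on $q,\kappa,\Gamma$.

\emph{Step 1: length of the path.} Let $0\le a\le n\Lambda$. We have $|1-\eta_ka|\le e^{-\eta_ka}$ if $\delta_k\Lambda\le1$, and $|1-\eta_ka|\le e^{2\delta_k\Lambda}e^{-\eta_ka}$ otherwise. Also $\eta_ka\le1+\Gamma$. Hence $|P_{l,k}(a)|\le Ce^{-a(\tau_{k+1}-\tau_l)}$. Since $\sqrt a\,e^{-as}\le s^{-1/2}$, on $\Omega'(S)$ we have
\[
\eta_k\|P_{l,k}(A)X^\top\|\le w_{l,k}:=C\eta_k(\tau_{k+1}-\tau_l)^{-1/2},\qquad\sum_{l\le k<K}w_{l,k}\le C\sqrt{T/n}\quad\text{for each }l .
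\]
As $b_{k+1}-b_k=\eta_kP_{0,k}(A)X^\top y$, we obtain $\|b_{k+1}-b_k\|\le w_{0,k}\|y\|$. Therefore
\begin{equation}\label{e:len}
\sum_k\big\|\one_{\Omega'(S)}\,x_0^\top(b_{k+1}-b_k)\big\|_{L^{2q}}\le C\sqrt T .
\end{equation}

\emph{Step 2: length of the difference.} Let $D_k=b_k-b_k^{-j}$, $r_l=y_j-x_j^\top b_l^{-j}$ and $r_{-1}=0$. The recursion \eqref{e:rec} holds for these quantities, and induction gives
\[
D_{k+1}-D_k=\eta_k\sum_{l\le k}P_{l,k}(A)x_j\,(r_l-r_{l-1}).
\]
Thus $\|D_{k+1}-D_k\|\le\sum_{l\le k}w_{l,k}|r_l-r_{l-1}|$ on $\Omega'(S)$. Apply \eqref{e:len} to $S_{-j}$, with $x_j$ as the test point. This yields
\begin{equation}\label{e:lenD}
\sum_k\big\|\one_{\Omega'(S)}\,x_0^\top(D_{k+1}-D_k)\big\|_{L^{2q}}\le C(1+T)/\sqrt n .
\end{equation}

\emph{Step 3: general losses.} Take $g_k=\one_{\Omega'(S)}\ell(y_0,x_0^\top b_k)$. By \eqref{e:len} and H\"older's inequality, $\mu_0,\mu_2\le C(1+T)$. By \eqref{e:len} and \eqref{e:lenD}, the event $\Omega'(S)$ contributes at most $C(1+T)^{3/2}/\sqrt n$ to $\mu_1$.

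On $\Omega'(S_{-j})\setminus\Omega'(S)$, the $L^q(z_0)$ norm of $|g(S_{-j},z_0)|_\infty$ is at most $C(1+T)(1+\|y\|^2/n)$. The Marcinkiewicz--Zygmund inequality shows that $\|y\|^2/n$ is within $Cn^{-1/2}$ of its mean in $L^q$. So this event contributes at most $C(1+T)(\pi_n^{1/q}+n^{-1/2})$ to $\mu_1$.

Lemma~\ref{l:max} now bounds, on $\Omega'$, the difference between $\hat\Psi_k$ and the average risk of the leave-one-out fits. By \eqref{e:len} and \eqref{e:lenD} for the full sample, that average differs from $\Psi_k$ by at most $C(1+T)^{3/2}/\sqrt n$, uniformly in $k$ and in $L^q$ on $\Omega'$. This proves the first assertion.

\emph{Step 4: squared loss.} Let $q=2$. Bound the maximum over $k$ of the centered sum by its absolute value at $k=0$ plus the sum of its absolute increments. Apply the scalar part of Lemma~\ref{l:max} to $g_0$ and to each
\[
g_{k+1}-g_k=-\one_{\Omega'(S)}\;x_0^\top(b_{k+1}-b_k)\;(2y_0-x_0^\top b_k-x_0^\top b_{k+1}).
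\]
By \eqref{e:len}, the corresponding values of $\mu_0$ sum to at most $C(1+T)$. Deleting an observation changes the two factors by $x_0^\top(D_{k+1}-D_k)$ and $x_0^\top(D_k+D_{k+1})$. By \eqref{e:len} and \eqref{e:lenD}, the contributions of $\Omega'(S)$ to the values of $\mu_1$ sum to at most $C(1+T)^{3/2}/\sqrt n$.

On $\Omega'(S_{-j})\setminus\Omega'(S)$, the $k$-th increment has $L^2(z_0)$ norm at most $Cw_{0,k}\|y\|(1+\sqrt{T/n}\,\|y\|)$. The weights $w_{0,k}$ are deterministic, so these contributions sum to at most $C(1+T)(\pi_n^{1/2}+n^{-1/2})$, as in Step 3. The comparison with $\Psi_k$ is unchanged. \qed

\section{Proof of Theorem~\ref{thm:tune}}

We work on $\Omega$, and ``w.h.p.'' means with probability tending to one. Let $k_1$ be the first $k$ with $V_k\ge\log^4n$, or $\infty$ if there is none. Along a top eigenvector of $\Sigma$, the law of large numbers gives $\|\hat\Sigma\|\ge\|\Sigma\|/2$ w.h.p. So Assumption~\ref{a:step} forces $V_1\le\delta_0\|\Sigma\|\le2$. By concavity in \eqref{e:phi}, $V_{k+1}\le4V_k$ for $k\ge1$. Hence $V_k\le4\log^4n$ for all $k\le k_1$.

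\emph{Step 1: risk and variance.} With $\epsilon$ the noise vector,
\[
R_k=\sigma^2+\|H_k\epsilon-\Sigma^{1/2}P_{0,k}(X^\top X)\beta^\star\|^2 .
\]
Condition on $X$. The Gaussian Laplace transform gives $\E[e^{-R_k/(2w)}\mid X]\le(1+\sigma^2V_k/w)^{-1/2}$ for $w>0$. Therefore, for any $k$ determined by $X$,
\begin{equation}\label{e:small}
\P(R_k\le w\mid X)\le C\sqrt{w/V_k}.
\end{equation}

Next, $\|H_k-H_l\|_F^2\le V_k-V_l$ for $l\le k$, since $0\le\phi_{\tau_l}\le\phi_{\tau_k}$. Group the indices $k\le k_1$ by the value of $\lfloor nV_k\rfloor$. There are at most $5n\log^4n$ groups. Within a group, $H_k\epsilon$ varies by at most $\|\epsilon\|/\sqrt n$. A Gaussian tail bound for one index in each group shows that w.h.p.
\begin{equation}\label{e:upper}
\bar R_k\le C(1+V_k)\log n\qquad\text{for all }k\le k_1 .
\end{equation}

\emph{Step 2: accuracy up to $k_1$.} For $k\le k_1$, use \eqref{e:split} with $u=\log n$ and with $r_{i,k}^2$ replaced by $\min(r_{i,k}^2,\sqrt n)$. Here $M,v\lesssim1$. If $\chi_i>0$, then $r_{i,k}^2\lesssim M$, so the cap is inactive for large $n$ and the first two terms are unchanged. By \eqref{e:bad}, the third term is $\lesssim(\sqrt n+M)v/n$ in absolute value. Thus w.h.p.
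\[
\Delta:=\sup_{k\le k_1}|\tilde R_k-R_k|\lesssim n^{-1/2}.
\]

\emph{Step 3: comparison with $k^\circ$.} If $k_1<\infty$, then \eqref{e:small} gives $R_{k_1}>2\log^3n$ w.h.p. So $\hat K\le k_1$ in all cases, and
\[
R_{\hat k}\le\min_{k\le\hat K}R_k+2\Delta .
\]
This settles the case $k^\circ\le\hat K$. If $k^\circ>\hat K$, then $R_{\hat K}\ge\log^3n-\Delta$. By \eqref{e:upper} and monotonicity, $V_{k^\circ}\ge V_{\hat K}\ge(\log^2n)/C$. By \eqref{e:small}, the probability that both $V_{k^\circ}\ge(\log^2n)/C$ and $R_{k^\circ}\le\log n$ tends to zero. Hence, in this case, w.h.p.\ $R_{k^\circ}>\log n>R_0\ge R_{\hat k}-2\Delta$. \qed

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:fail}}

In each example, Assumption~\ref{a:data} holds by inspection. The usual operator norm bound for Gaussian matrices gives $\|\hat\Sigma\|<10$ except with exponentially small probability, so Assumption~\ref{a:step} holds too. We work on $\Omega$.

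\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The limit $\hb_\infty$ is the least squares estimator. The risk $R_k=1+\|\hb_k\|^2$ is nondecreasing, so $\bar R_\infty=R_\infty$. Let $Q$ project onto the column space of $X$. The leave-one-out residuals are $((I-Q)y)_i/(1-Q_{ii})$.

The variable $\|(I-Q)y\|^2\sim\chi^2_d$ is independent of $X$, of $Qy$ and of the direction of $(I-Q)y$. Thus $\hR_\infty/R_\infty$ is the product of a $\chi_d^2$ variable and an independent positive variable. The density of $\log\chi^2_d$ is at most $(d/2)^{d/2}e^{-d/2}/\Gamma(d/2)\le\sqrt d$. For a small absolute constant $c_0$, it follows that
\[
\P\big(|\hR_\infty/R_\infty-1|<3c_0/\sqrt d\big)\le1/8 .
\]
Next, $V_\infty=\mathrm{tr}(X^\top X)^{-1}$ is a sum of $p$ variables, each distributed as $1/\chi^2_{d+1}$. So $\E(1+V_\infty)=(n-1)/(d-1)\le2n/d$. By Markov's inequality, $1+V_\infty\le9n/d$ with probability at least $7/9$. This proves the first assertion.

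The risk of least squares on $m\in\{n-1,n\}$ observations has the law of $(\chi^2_p+\chi^2_{m-p+1})/\chi^2_{m-p+1}$, with the two chi-square variables independent. The second assertion follows from chi-square tail bounds and a union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(a)]
Let $x_0=(\zeta_0w_0,\alpha h_0)$, where $w_0\sim N(0,I_{n-2})$, $h_0\sim N(0,1)$ and $\zeta_0\sim\mathrm{Bernoulli}(1-1/n)$ are independent. The scale $\alpha=\alpha_n\in(0,1]$ will be chosen small. Write $X=[Z,\alpha h]$ and $\eta=1/(10n)$. With probability tending to one, $\eta\|[Z,h]\|^2<1$, and we assume this.

\emph{Step 1: a limit for fixed data.} Consider a subsample $([Z',\alpha h'],y')$ of size $n-1$ such that $[Z',h']$ is invertible. Let $\xi$ be a unit vector with $\xi^\top Z'=0$. As $\alpha\to0$, the matrix $Z'Z'^\top+\alpha^2h'h'^\top$ has $n-2$ eigenvalues with positive limits. Its remaining eigenvalue is $\alpha^2((\xi^\top h')^2+o(1))$, with eigenvector tending to $\xi$.

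Fix $s>0$ and take $k=\lfloor s/(\eta\alpha^2)\rfloor$. The fitted values then tend to $y'-e^{-s(\xi^\top h')^2}\xi\xi^\top y'$. They determine the coefficients in the basis $[Z',h']$. In particular, the coefficient of $h'$ tends to
\[
\vartheta(s)=\big(1-e^{-s(\xi^\top h')^2}\big)\,\frac{\xi^\top y'}{\xi^\top h'},
\]
and the limiting coefficients of $Z'$ are the least squares fit to $y'-\vartheta(s)h'$.

\emph{Step 2: LOOCV nearly vanishes.} With probability tending to $1/e$, exactly one observation has $\zeta_i=0$. Call it observation $1$. Let $\omega\in\R^{n-1}$ be a unit vector with $\omega^\top Z_{-1}=0$. Almost surely, all its entries are nonzero. Put $a=\omega^\top y_{-1}/\omega^\top h_{-1}$.

If $i\ne1$ is left out, then $\xi$ in Step 1 is the coordinate vector of observation $1$. So $\vartheta(s)=(1-e^{-sh_1^2})y_1/h_1$, and the other $n-2$ observations are interpolated in the limit. The limiting residual vector on observations $2,\dots,n$ is thus supported on $i$. Taking its inner product with $\omega$ shows that the residual at $i$ is
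\[
\omega^\top\big(y_{-1}-\vartheta(s)h_{-1}\big)/\omega_i .
\]
The variables $a$ and $y_1/h_1$ are independent and standard Cauchy. With probability $1/4$, $a$ lies strictly between $0$ and $y_1/h_1$. In that case $\vartheta(s)=a$ for some $s>0$, and all $n-1$ of these residuals vanish at once.

If observation $1$ is left out, then $\xi=\omega$, and the limiting coefficient of $h$ lies between $0$ and $a$. Its residual is then at most $|y_1|$ in absolute value. On the event described, we conclude that $\limsup_{\alpha\to0}\min_k\hR_k\le y_1^2/n$. By Fatou's lemma, we can choose $\alpha_n$ so that $\min_k\hR_k\le n^{-1/2}$ with probability at least $1/(4e)-o(1)$.

\emph{Step 3: the selected iterate is suboptimal.} Since $\hR_0\to1$ in probability, on this event the minimizers have $k\ge1$, apart from a vanishing probability. For all $k\ge1$,
\[
\|X\hb_k\|\ge\|X\hb_1\|=\eta\|XX^\top y\|\ge\eta\|Z^\top y\|^2/\|y\|=(1+o_p(1))\sqrt n/10 .
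\]
Also $\|Xb\|^2\le20n\|b\|_\Sigma^2$ for all $b$. Hence $R_k=1+\|\hb_k\|_\Sigma^2\ge1+1/2000-o_p(1)$, uniformly in $k\ge1$, while $R_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(b)]
Let $p=2n+1$. Let $x_0$ be standard Gaussian with probability $1-2/n$, and let it equal each of $e_p$ and $e_p/n$ with probability $1/n$. Then $\Sigma\preceq I$. With probability tending to $e^{-2}$, each special value occurs exactly once, say $x_1=e_p$ and $x_2=e_p/n$. Condition on this event.

Write the other rows as $[Z,h]$, with responses $y'$. The $(n-2)\times2n$ Gaussian matrix $Z$ has full row rank, and $\|Z^+\|^2=O_p(1/n)$. Therefore
\[
\hb_\infty=\big(Z^+(y'-\vartheta h),\ \vartheta\big),\qquad\vartheta=\frac{y_1+y_2/n}{1+n^{-2}} .
\]
It follows that $V_\infty\le\E[\|\hb_\infty\|^2\mid X]=O_p(1)$. Since $\|\hb_k\|$ is nondecreasing, $\bar R_\infty\le1+\|\hb_\infty\|^2=O_p(1)$.

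Without observation $1$, the last coefficient is $ny_2$. So $\hR_\infty\ge(y_1-ny_2)^2/n$, which exceeds $n/2$ with probability bounded away from zero. Taking $C_0$ large completes the proof.
\end{proof}

\end{document}
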